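# Fibonacci words asymptotically maximize the number of primitive squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let psq(n) be the maximum number of occurrences of primitively rooted squares in a word of length n. Fibonacci words contain about 0.7962 n log₂ n such occurrences, and the best previous upper bound was n log₂ n. We close this gap by showing that the Fibonacci constant gives an upper bound for every n and every alphabet. This determines psq(n) up to an additive O(n).

## 1. Introduction

A nonempty word is *primitive* if it is not a power of a shorter word. A square uu is *primitively rooted* if u is primitive. Throughout,

$$\varphi=\frac{1+\sqrt5}{2},\qquad \tau=\varphi^{-2}=0.38196\ldots,\qquad c=\frac{2}{(\varphi+2)\ln\varphi}=1.14873\ldots$$

**Previous results.** Crochemore [2] showed that psq(n) = Θ(n log n). The Three Squares Lemma of Crochemore and Rytter [3] gives psq(n) ≤ n log_φ n ≈ 1.44 n log₂ n. Bannai, Mieno and Nakashima [1] used Lyndon trees to prove

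$$\operatorname{psq}(n)\le n\log_2 n,$$

which is, to my knowledge, the best upper bound to date. The best lower bound is due to Fraenkel and Simpson [7]: the Fibonacci word of length F contains

$$cF\ln F+O(F) \tag{1}$$

occurrences of primitively rooted squares. A lower-order term of their exact formula was later corrected, which does not affect (1); see [4, Theorem 58].

**New results.** We prove that the constant in (1) is optimal.

**Theorem 1.** For every n ≥ 1, over any alphabet,

$$\operatorname{psq}(n)\le c\,n\ln n=\frac{2(3-\varphi)}{5\log_2\varphi}\,n\log_2 n=(0.7962\ldots)\,n\log_2 n .$$

Moreover, psq(n) = c n ln n − O(n), and this estimate also holds for the maximum over binary words.

The upper bound follows from a statement about circular words.

**Theorem 2.** Let w be primitive of length n. There are at most c n ln n pairs (i,p), with i ∈ ℤ/nℤ and 1 ≤ p < n, such that a primitively rooted square of length 2p starts at position i of ⋯www⋯.

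**Method.** We locate squares as pairs of consecutive occurrences in a suffix tree. This viewpoint and the accompanying smaller-half argument come from the algorithms of Crochemore [2] and of Stoye and Gusfield [9]. As in [1], we compare a tree recurrence with a multiple of N ln N. For our smaller constant, this comparison can fail at nodes whose split is more balanced than 1 : φ. The main work is to show that the subtrees of such a node always make up the difference.

We use return words and derived words in the sense of Durand [5], heavy paths [8], and the periodicity lemma of Fine and Wilf [6]: *a word with periods p and q and length at least p+q has period gcd(p,q).*

## 2. Squares in a binary tree

Fix a primitive word w of length n. Encode its letters by distinct binary blocks of a common length L ≥ 1. Let W ∈ {0,1}^ℤ be the encoding of ⋯www⋯, with blocks starting at the multiples of L.

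An *occurrence* of a binary word x is a position **divisible by L** at which x starts in W. Occurrences, and pairs of occurrences, are always counted modulo translation by nL. Let N(x) be the number of occurrences of x.

Call x a *node* if N(x) ≥ 1. The nodes form a tree under the prefix order, rooted at the empty word ε, with N(ε) = n. A node x is a *fork* if both x0 and x1 are nodes. Since w is primitive, every node of length at least nL has just one occurrence. So there are finitely many forks.

The *colour* of an occurrence of x is the bit that follows it. A *gap* of x is a pair i < j of consecutive occurrences of x. Its *label* is W[i..j), and its colour is the colour of i. The gap is *short* if j−i ≤ |x|, and *cut* if i and j have different colours. Define:

- s(x) = min(N(x0), N(x1));
- z(x), the number of cut gaps of colour 0, which by cyclicity equals the number of cut gaps of colour 1;
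- g_b(x), the number of short cut gaps of colour b;
- g(x) = g₀(x)+g₁(x) and λ(x) = min(g₀(x), g₁(x)).

All of these vanish unless x is a fork, and

$$\lambda(x)\le z(x)\le s(x),\qquad g(x)\le z(x)+\lambda(x). \tag{2}$$

Let G(x) be the sum of g over the subtree of x, including x.

**Lemma 3.** The number of pairs in Theorem 2 is at most G(ε).

*Proof.* Given such a pair (i,p), let x be the longest common prefix of the suffixes of W starting at iL and (i+p)L. It is finite because w is primitive and p < n. The square gives |x| ≥ pL.

A primitive word u occurs in uu only as a prefix and as a suffix, so x has no occurrence strictly between these two positions. They therefore form a short cut gap of x. This gap determines (i,p). ∎

## 3. Return words

Fix a node x. The labels of its gaps are its *return words*. Reading them in order gives the *derived word* of x, a circular word of length N(x) whose letters are return words.

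If r is a return word, then x is a prefix of rx, and hence of rrr⋯. More generally, Px begins with x for every product P of return words. The only offsets divisible by L at which x appears in rx are 0 and |r|. Thus the occurrences of rx are exactly the starts of the gaps labelled r. In particular, none of the words rx is a prefix of another.

An *inner node of x* is a node that has x as a prefix and is a proper prefix of some rx. If an inner node occurs at the start of a gap labelled r′, then it is a proper prefix of r′x.

**Lemma 4.**

(a) Distinct return words r, r′ satisfy |r|+|r′| > |x|.

(b) Every inner fork t of x has a colour β such that each short gap of t of colour β is a single gap of x.

(c) Every node q in the subtree of x can be written q = Pt, where P is a possibly empty product of return words and t is an inner node of x. Moreover, s(q) ≤ s(t).

*Proof.* (a) Suppose |r|+|r′| ≤ |x|. Both words are prefixes of x, so we may assume |r| < |r′|. By the periodicity lemma, r and r′ are powers of a common word π, and x is a prefix of πππ⋯. Then x appears in r′x at offset |r|, a contradiction.

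(b) Every gap of t is a union of consecutive gaps of x. Suppose that t has, in each colour, a short gap spanning at least two gaps of x. Let their labels begin with re and r′e′, where r, e, r′, e′ are return words of x.

The words rx and r′x continue t by different bits, so r ≠ r′. Since the gaps are short, re and r′e′ are prefixes of t. By symmetry, assume p = |r′|−|r| > 0.

Write t = rt₁ = r′t₂. Both t₁ and t₂ are prefixes of x, and t₂ is a suffix of t₁. Hence t₁ has period p. As a prefix of x, it also has period |e′|. Since e′ is a prefix of t₂, we have |t₁| ≥ p+|e′|.

By the periodicity lemma, e′ and the length-p prefix of t₁ are powers of a common word π. So x is a prefix of πππ⋯, and r′ is r followed by a power of π. Again x appears in r′x at offset |r|, a contradiction.

(c) Split q at the last offset divisible by L at which x appears in q. This gives the decomposition. Shifting occurrences by |P| shows that N(qb) ≤ N(tb) for b = 0, 1. ∎

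## 4. Slack and heavy paths

For a,b ≥ 0, with 0 ln 0 = 0, put

$$h(a,b)=c\big((a+b)\ln(a+b)-a\ln a-b\ln b\big).$$

This function is symmetric, concave, homogeneous of degree one and nondecreasing in each variable. Its derivative in b is c ln(1+a/b). The choice of c gives h(1,φ) = 2 exactly. We also use the values

$$h(1,1)=1.5924\ldots,\quad h(1,\tfrac54)=1.7755\ldots,\quad h(1,2)=2.193\ldots,\quad h(1,3)=2.583\ldots$$

For N/4 ≤ s ≤ N/2 we have

$$\max\{\,h(s,N-s)-s,\ \tfrac12h(s,N-s)\,\}\ge\tau N. \tag{3}$$

Indeed, the first expression is concave in s, exceeds τN at s = N/4, and equals τN at s = τN. The second equals τN at s = τN and increases up to s = N/2.

Define the *slack* of a node x by

$$\delta(x)=cN(x)\ln N(x)+\tau N(x)-G(x),$$

and put δ = 0 for words that are not nodes. If N(x) = 1, then δ(x) = τ. Writing H(x) = h(N(x0),N(x1)), every node satisfies

$$\delta(x)=\delta(x0)+\delta(x1)+H(x)-g(x). \tag{4}$$

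By (2), it follows that

$$\delta(x)\ge\delta(x0)+\delta(x1)+H(x)-s(x)-\lambda(x). \tag{5}$$

The following is the key statement. Its right side counts all cut gaps, whether short or not.

**Proposition 5.** Every fork x satisfies

$$\delta(x0)+\delta(x1)+H(x)\ge 2z(x). \tag{$*$}$$

We prove it by induction in Section 5. Call a node *good* if (∗) holds at every fork of its subtree, including the node itself if it is a fork. Descendants of good nodes are good. By (4) and g ≤ 2z, every good node has δ ≥ 0.

The *heavy path* from a node repeatedly moves to a child with the most occurrences, with ties broken in a fixed way. If N(x) ≥ 2, a *peak* of x is a node t that maximizes s in the subtree of x. Every peak lies on the heavy path from x. Otherwise the path to t would leave the heavy path at some node q, and s(q) ≥ N(t) ≥ 2s(t) > s(t).

**Lemma 6.** Let x be good.

(a) If s(x) ≥ N(x)/4, then

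$$\delta(x)\ge\tau N(x)-\lambda(x)+\tfrac12\big(\delta(x0)+\delta(x1)\big).$$

(b) If t is on the heavy path from x, then

$$\delta(x)\ge\delta(t)+0.59\,(N(x)-N(t))-\sum_q\lambda(q),$$

where q runs over the path from x to t, excluding t. If t is a peak of x, then 0.59 may be replaced by 1.19.

*Proof.* (a) Put S = δ(x0)+δ(x1) ≥ 0. By (2) and (4), δ(x) ≥ S+H(x)−z(x)−λ(x). We have z(x) ≤ s(x), and (∗) gives z(x) ≤ (S+H(x))/2. Therefore

$$\delta(x)\ge S/2+\max\{H(x)-s(x),\,H(x)/2\}-\lambda(x).$$

Now apply (3).

(b) Iterate (5), discarding the nonnegative slack of the children off the path. At each q we have H(q) ≥ h(1,1)s(q) ≥ 1.59s(q), and the values s(q) sum to N(x)−N(t).

If t is a peak, the heavy child of q has at least N(t) ≥ 2s(t) ≥ 2s(q) occurrences. In that case H(q) ≥ h(1,2)s(q) ≥ 2.19s(q). ∎

**Lemma 7.** Let x be good.

(a) If N(x) ≥ 2 and t is a peak of x, then δ(x) ≥ τN(x)−λ(q) for some q on the path from x to t, endpoints included.

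(b) δ(x) ≥ τN(x) − max{s(q) : q is in the subtree of x}.

(c) δ(x) ≥ τN(x) − max{λ(q) : q is an inner node of x}.

*Proof.* (a) Let x\* be the first node on the heavy path with N(x\*) = 1 or s(x\*) ≥ N(x\*)/4. Then δ(x\*) ≥ τN(x\*)−λ(x\*), trivially in the first case and by Lemma 6(a) in the second.

At each earlier node q on the path, H(q) ≥ h(1,3)s(q) ≥ (2+τ)s(q). Iterating (5) gives

$$\delta(x)\ge\tau N(x)-\lambda(x^*)+\sum_{q\text{ before }x^*}\big(s(q)-\lambda(q)\big).$$

All summands are nonnegative. If x\* equals or precedes t, the claim holds with q = x\*. Otherwise keep only the summand for t. Since λ(x\*) ≤ s(x\*) ≤ s(t), the claim holds with q = t.

Parts (b) and (c) are trivial if N(x) = 1. Otherwise (b) follows from (a) and λ ≤ s. For (c), Lemma 4(c) lets us choose a peak that is an inner node of x. All nodes on the path to it are then inner, and (a) applies. ∎

## 5. Proof of Proposition 5

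We use induction from the deepest forks upward. Let x be a fork whose two children are good. Put z = z(x), and suppose for a contradiction that

$$\Delta:=\delta(x0)+\delta(x1)+H(x)-2z<0.$$

Both children have at least z occurrences, and h(z,φz) = 2z. Hence

$$z\le N(x0),\,N(x1)<\varphi z. \tag{6}$$

Let y be the derived word of x. In this section, *letter* means a return word of x, and *inner* refers to x unless stated otherwise. A letter r has colour b if xb is a prefix of rx. Write [rr′] for the number of times r is immediately followed by r′ in the circular word y. Exactly N(xb)−z adjacent pairs of y have both letters of colour b.

### Step 1. Charging adjacent pairs

For each inner fork t ≠ x, fix a colour β(t) given by Lemma 4(b). Say that a pair of letters rr′ is *charged to t* if rx begins with t followed by β(t), and r′x begins with t followed by the other bit.

In that case r and r′ have the same colour, and t is the longest common prefix of rx and r′x. So a pair is charged to at most one node. A pair rr is never charged, and at most one of rr′ and r′r is charged.

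Let κ(t) be the number of adjacent pairs of y charged to t, with κ(t) = 0 if t is not a fork. By Lemma 4(b), each short cut gap of t of colour β(t) gives its own such pair. Thus

$$\lambda(t)\le\kappa(t)\qquad\text{for every inner node }t\ne x. \tag{7}$$

The sum of κ over the inner nodes in the subtree of xb is at most N(xb)−z.

### Step 2. Reduction to a large inner fork

Let ρ be the largest of N(x0)−z, N(x1)−z, and the values s(t) for inner nodes t ≠ x.

Every node q strictly below x has s(q) ≤ ρ. To see this, write q = Pt as in Lemma 4(c). If t ≠ x, then s(q) ≤ s(t) ≤ ρ. If t = x, let r be the last letter of P and let b be its colour. Then s(q) ≤ N(rxb) ≤ N(xb)−z ≤ ρ. Lemma 7(b) now gives

$$\delta(xb)\ge\tau N(xb)-\rho\qquad(b=0,1). \tag{8}$$

Choose a colour U as follows.

- If ρ = N(xb)−z for some b, let U be such a b.
- Otherwise, choose an inner fork t ≠ x with s(t) = ρ, and let U be the bit for which xU is a prefix of t. Then t is a peak of xU.

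Let V be the other colour, and put

$$u=N(xU),\qquad v=N(xV),\qquad m=u-z.$$

In both cases δ(xU) ≥ τu−m. In the first case this is (8). In the second it follows from Lemma 7(a) and (7).

Define

$$B=\tau u-m+h(u,z)-2z=z\,\psi(u/z),\qquad\text{where }\ \psi(\xi)=h(\xi,1)-(1-\tau)\xi-1.$$

Since v ≥ z, inequality (8) and δ(xV) ≥ 0 give

$$0>\Delta\ge B+\max\{0,\ \tau z-\rho\}. \tag{9}$$

The function ψ is concave, with

$$\psi(1)=-0.0255\ldots,\qquad \psi(5/4)=0.0030\ldots,\qquad \psi(\varphi)=0.$$

So ψ > −0.026 on [1,φ], and ψ ≥ 0 on [5/4,φ]. By (6) and (9),

$$B>-0.026z,\qquad m<z/4,\qquad \rho>0.355z. \tag{10}$$

In particular ρ ≠ m, so U was chosen by the second rule. From now on t denotes the chosen peak of xU, and β = β(t). Since N(t) ≤ u < 5z/4, we have s(t) = ρ > N(t)/4.

It remains to find an additional 0.026z of slack.

### Step 3. Three distinguished letters

Follow the heavy paths from tβ, from the other child of t, and from xV, until each reaches a word of the form rx with r a letter. Call these three words Dx, Cx and Ex, respectively.

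The letters C and D have colour U, and E has colour V. The longest common prefix of Cx and Dx is t. The pair DC is charged, so CD is not. Define:

- J = u−N(Cx)−N(Dx), the number of positions of y holding a letter of colour U other than C and D;
- K = v−N(Ex), the number of positions holding a letter of colour V other than E;
- ω, the number of uncharged adjacent pairs of y with both letters of colour U.

Each child of t has at least ρ occurrences, so

$$N(Cx)\ge\rho-J,\qquad N(Dx)\ge\rho-J. \tag{11}$$

Put j = u−N(t). Apply Lemma 6(b) from xU to its peak t, Lemma 6(a) at t, and Lemma 6(b) from the children of t to Cx and Dx. With (7), this gives

$$\begin{aligned}
\delta(xU)&\ge\delta(t)+1.19j-\kappa_1,\\
\delta(t)&\ge\tau(u-j)-\kappa(t)+\tfrac12\big(\delta(t0)+\delta(t1)\big),\\
\delta(t0)+\delta(t1)&\ge\delta(Cx)+\delta(Dx)+0.59(J-j)-\kappa_2.
\end{aligned}$$

Here κ₁ and κ₂ are sums of κ over inner nodes strictly above and strictly below t, all in the subtree of xU. Hence κ₁+κ(t)+κ₂ ≤ m−ω. Since 1.19−τ > 0.295, we obtain

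$$\delta(xU)\ge\tau u-m+\omega+0.295J+\tfrac12\big(\delta(Cx)+\delta(Dx)\big). \tag{12}$$

The pair EE is uncharged, so Lemma 6(b) from xV to Ex gives δ(xV) ≥ 0.59K−(v−z−[EE]). As δ(xV) ≥ 0, it is also at least half of this bound. Moreover, 1+u/v > φ by (6), so

$$h(u,v)-h(u,z)\ge (c\ln\varphi)(v-z)\ge\tfrac12(v-z).$$

Together these give

$$\delta(xV)+h(u,v)\ge h(u,z)+0.295K+\tfrac12[EE].$$

Adding (12), subtracting 2z and doubling, we get

$$2\Delta\ge 2B+2\omega+0.59(J+K)+[EE]+\delta(Cx)+\delta(Dx). \tag{13}$$

We next bound the last two terms. The gaps of Dx correspond to the stretches of y from one D up to the next, and likewise for Cx. We assign an adjacent pair of y to the gap containing its first letter.

### Step 4. The slack of Dx

Let d = N(DxU), the number of times D is followed in y by a letter of colour U. Then [DC] ≤ d ≤ m.

Consider a short gap of Dx of colour U, with label Dr₁⋯r_k. If k = 0, it contains the uncharged pair DD. If k ≥ 1, shortness gives |r₁|+⋯+|r_k| ≤ |x|. By Lemma 4(a), all the r_i are then the same letter r, which has colour U. The gap contains both Dr and rD, and at least one of these is uncharged.

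There are therefore at most ω such gaps, so λ(Dx) ≤ ω. By (5) and h(1,1) > 1.59,

$$\delta(Dx)\ge0.59\min\{d,\ N(Dx)-d\}-\omega. \tag{14}$$

### Step 5. The slack of Cx

Put

$$\nu=J+K+\omega+[EE]+[DC].$$

Call a gap of Cx *regular* if its label is CE(DE)^k for some k ≥ 0. Any other gap contains a letter outside {C,D,E} or one of the pairs CC, CD, DD, DC, EE. Since CC, CD and DD are uncharged, at most ν gaps of Cx are irregular.

**Claim.** Every inner fork q of Cx has λ(q) ≤ ν.

If all occurrences of one child of q start irregular gaps of Cx, then λ(q) ≤ s(q) ≤ ν.

Otherwise both children have an occurrence that starts a regular gap. Then q is the longest common prefix of two words

$$CE(DE)^kCx\quad\text{and}\quad CE(DE)^lCx,\qquad k<l.$$

The word (DE)^{l−k}Cx begins with Dx. Consequently

$$q=CE(DE)^k\,t,$$

and the second of the two words continues q by β.

Since l ≥ 1, the word y contains DE followed by C or D. The node t occurs at the start of every C and every D. It does not occur at the start of an E, because E has colour V. So DE labels a gap of t of colour β that spans two gaps of x. By the choice of β, this gap is not short:

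$$|DE|>|t|.$$

Now take an occurrence of qβ that starts a regular gap of Cx, with label CE(DE)^i. We must have i > k. Indeed, if i ≤ k, then qβ begins with CE(DE)^i tβ, whereas CE(DE)^iCx continues CE(DE)^i t by the other bit.

This gap of Cx therefore has length at least |CE(DE)^k|+|DE| > |q|. The gap of q starting at the same position is at least as long, so it is not short.

Thus every short gap of q of colour β starts where an irregular gap of Cx starts. Hence λ(q) ≤ g_β(q) ≤ ν, proving the claim.

By Lemma 7(c), (11) and J ≤ ν,

$$\delta(Cx)\ge\tau(\rho-J)-\nu\ge\tau\rho-(1+\tau)\nu.$$

Since δ(Cx) ≥ 0, we may multiply this lower bound by 0.59/(1+τ) < 1. As 0.59τ/(1+τ) > 0.163, this yields

$$\delta(Cx)\ge0.163\rho-0.59\nu. \tag{15}$$

### Step 6. The contradiction

Suppose first that d ≤ N(Dx)−d. Then (14) gives δ(Dx) ≥ 0.59[DC]−ω. By (13), (15) and (10),

$$2\Delta\ge2B+0.59\nu+\delta(Cx)\ge2B+0.163\rho>(-0.052+0.057)z>0.$$

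Suppose instead that d > N(Dx)−d. Then (14), (11) and d ≤ m give δ(Dx) ≥ 0.59(ρ−J−m)−ω. By (13), δ(Cx) ≥ 0 and (10),

$$2\Delta\ge2B+0.59(\rho-m)>(-0.052+0.061)z>0.$$

Both cases contradict Δ < 0. This proves Proposition 5. ∎

## 6. Proofs of the theorems

**Proof of Theorem 2.** By Proposition 5, the root ε is good. Its return words have length L, so its inner nodes have length less than L. Every gap has length at least L, so these nodes have no short gaps and satisfy λ = 0.

Lemma 7(c) gives δ(ε) ≥ τn, which means G(ε) ≤ c n ln n. Lemma 3 completes the proof. ∎

**Proof of Theorem 1.** Let w have length n. If w is primitive, the upper bound follows at once from Theorem 2.

Otherwise write w = w₀^k, where k ≥ 2 and w₀ is primitive of length n₀ = n/k. Consider a primitively rooted square in w with root length p. If p > n₀, the periodicity lemma would give it the period gcd(p,n₀) < p, contradicting primitivity. So p ≤ n₀.

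By Theorem 2 applied to w₀, the number of occurrences with p < n₀ is at most

$$k\cdot c\,n_0\ln n_0=c\,n\ln n-c\,n\ln k.$$

There are at most n−2n₀+1 occurrences with p = n₀. For k = 2 this number is 1 ≤ cn ln 2. For k ≥ 3 it is at most n ≤ cn ln k. This proves psq(n) ≤ c n ln n.

For the lower bound, write n as a sum of distinct Fibonacci numbers n₁, n₂, …, and concatenate the binary Fibonacci words of these lengths. By (1), the resulting word has at least

$$c\sum_i n_i\ln n_i-O(n)=c\,n\ln n-c\sum_i n_i\ln(n/n_i)-O(n)$$

occurrences of primitively rooted squares. Since ln ξ ≤ 2√ξ and the Fibonacci numbers grow geometrically,

$$\sum_i n_i\ln(n/n_i)\le2\sqrt n\sum_i\sqrt{n_i}=O(n).$$

Hence psq(n) ≥ c n ln n − O(n), already for binary words. ∎

## References

1. H. Bannai, T. Mieno, Y. Nakashima. Lyndon words, the Three Squares Lemma, and primitive squares. SPIRE 2020. arXiv:2006.13576.
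2. M. Crochemore. An optimal algorithm for computing the repetitions in a word. *Information Processing Letters* 12 (1981), 244–250.
3. M. Crochemore, W. Rytter. Squares, cubes, and time-space efficient string searching. *Algorithmica* 13 (1995), 405–425.
4. C. F. Du, H. Mousavi, L. Schaeffer, J. Shallit. Decision algorithms for Fibonacci-automatic words, with applications to pattern avoidance. arXiv:1406.0670.
5. F. Durand. A characterization of substitutive sequences using return words. *Discrete Mathematics* 179 (1998), 89–101.
6. N. J. Fine, H. S. Wilf. Uniqueness theorems for periodic functions. *Proceedings of the AMS* 16 (1965), 109–114.
7. A. S. Fraenkel, J. Simpson. The exact number of squares in Fibonacci words. *Theoretical Computer Science* 218 (1999), 95–106. Corrigendum in the same journal, 2014.
8. D. D. Sleator, R. E. Tarjan. A data structure for dynamic trees. *Journal of Computer and System Sciences* 26 (1983), 362–391.
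9. J. Stoye, D. Gusfield. Simple and flexible detection of contiguous repeats using a suffix tree. *Theoretical Computer Science* 270 (2002), 843–856.
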